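\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\crs}{\operatorname{cr}}

\title{Tight density bounds and a sharp Crossing Lemma\\ for layered $k$-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-planar if it has a drawing in which no edge is crossed more than $k$ times. How many edges such a graph can have, and what the best constant in the Crossing Lemma is, have mostly been studied one small value of $k$ at a time. For layered drawings we answer both questions asymptotically, for any number of layers.

On $\ell$ layers the maximum edge density is $\sqrt{2k}\cos\frac{\pi}{\ell+1}+O(1)$, and the best constant in the Crossing Lemma is $1/(6\cos^2\frac{\pi}{\ell+1})$. On two layers, and on arbitrarily many, we obtain the exact density for infinitely many $k$. The same technique narrows the range for outer $k$-planar graphs from $[1,1.42]\cdot\sqrt k\,n$ to $[1.15,1.36]\cdot\sqrt k\,n$ edges. It follows that polyhedral framed $k$-planar graphs are far from optimal for all large $k$. Finally, we lower the upper bound on the bipartite midrange crossing constant from about $0.18$ to $\frac16$. The constants for unrestricted drawings remain open.
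\end{abstract}

\section{Introduction}

Euler's formula limits a planar graph on $n\ge3$ vertices to $3n-6$ edges. A basic task in the study of beyond-planar graphs is to find the corresponding limit, the maximum \emph{edge density}, when some crossings are allowed. For $k$-planar graphs with $k=1,2,3,4$ it is $4n-8$, $5n-10$, $5.5n-11$ and $6n-12$, up to additive constants \cite{PT,PRTT,Ack}. B\"ungener, Franz, Kaufmann and Pfister \cite{BFKP} took the next step and proved the bound $7(n-2)$ for simple $5$-planar drawings. Each of these steps required a new analysis of local configurations, and none of the arguments is tight for large $k$.

The problem is closely tied to the Crossing Lemma $\crs(G)\ge c\,m^3/n^2$. Its best constant in the range $n\ll m\ll n^2$ is the \emph{midrange crossing constant} $\kappa$ \cite{PST}. The bound of \cite{BFKP} gives $\kappa\ge\frac1{27.3}$. A recent preprint \cite{CL} proves $\kappa\ge\frac2{27}$, and Lepsveridze and Sol\'e-Pi \cite{LS} show $\kappa<\frac{8}{9\pi^2}\approx0.09$. For large $k$, the densest $k$-planar graphs thus have between about $1.92\sqrt k\,n$ \cite{PT} and $2.6\sqrt k\,n$ edges. For bipartite graphs the analogous constant $\kappa'$ exists \cite{CRSW} and satisfies $\frac4{27}\le\kappa'\le2\kappa$ \cite{CL}.

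Similar gaps persist in two standard restricted drawing models.

For \emph{$2$-layer} drawings, Angelini, Da Lozzo, F\"orster and Schneck \cite{ADFS} found tight bounds for $2\le k\le5$. They derived a Crossing Lemma with constant about $0.295$ and an upper bound of $\frac{125}{96}\sqrt k\,n$ edges for large $k$. Their construction has about $\sqrt{k/2}\,n$ edges.

For \emph{outer} drawings, gluing cliques along edges gives about $\sqrt k\,n$ edges \cite{Abr}. Pfister \cite{Pf} proved the upper bound $(\sqrt2+o(1))\sqrt k\,n$. The constant of the outer Crossing Lemma lies between $0.24$ and $0.25$ \cite{Book}.

\medskip
\textbf{Our contribution.}
In Section~\ref{sec:layers} we settle both questions asymptotically for drawings on any number $\ell$ of layers (Theorems \ref{thm:density} and \ref{thm:crossing}). Theorem~\ref{thm:exact} gives a bound that is tight for every triangular number $k=0,1,3,6,10,\dots$.

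In Section~\ref{sec:outer} we improve both bounds for outer $k$-planar graphs. The authors of \cite{BFKP} ask whether polyhedral framed $k$-planar graphs miss the optimal density by a linear margin also for $k>5$. We show that they do for all sufficiently large $k$. In Section~\ref{sec:further} we turn to bipartite graphs in the plane. The table lists the leading constants.

\begin{center}
\begin{tabular}{lcc}
\hline
 & previously & here\\
\hline
$2$-layer $k$-planar, edges$/(\sqrt k\,n)$ & $[0.707,\ 1.303]$ & $=1/\sqrt2$\\
$2$-layer Crossing Lemma \cite{ADFS} & $\ge0.294$ & $=2/3$\\
$\ell$-layer $k$-planar, edges$/(\sqrt k\,n)$ & & $=\sqrt2\cos\frac\pi{\ell+1}$\\
$\ell$-layer Crossing Lemma & & $=1/(6\cos^2\frac\pi{\ell+1})$\\
outer $k$-planar, edges$/(\sqrt k\,n)$ & $[1,\ 1.415]$ & $[1.154,\ 1.36]$\\
bipartite constant $\kappa'$ & $\le2\kappa<0.181$ & $\le1/6$\\
\hline
\end{tabular}
\end{center}

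We fall short of the main goal of this line of research. We determine neither $\kappa$ nor the density of unrestricted $k$-planar graphs, and a gap remains in the outer case.

Our main idea is to bound the density without passing through the total number of crossings. In our densest layered drawings an average edge has only about $\frac23k$ crossings, so the usual estimate $\crs\le km/2$ cannot give the right constant. Instead we test a single outermost edge at each vertex. For outer drawings, the same test bounds the variance of the degrees, and a small variance forces many crossings between nearby vertices.

\section{Preliminaries}\label{sec:prelim}

All graphs are simple and have $n$ vertices and $m$ edges. We write $z_+=\max\{z,0\}$, and $\crs(\Gamma)$ for the number of crossing pairs of edges in a drawing $\Gamma$. Constants hidden in $O(\cdot)$ are absolute unless subscripts say otherwise.

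In an \emph{$\ell$-layer drawing}, the vertices lie on $\ell$ horizontal lines and every edge is a segment between two consecutive lines. A \emph{layered} drawing is an $\ell$-layer drawing for some $\ell$. In an \emph{outer} drawing, the vertices are in convex position and the edges are segments. A graph is $\ell$-layer, layered or outer $k$-planar if it has such a drawing with at most $k$ crossings per edge.

Number the vertices of an outer drawing $1,\dots,n$ along the boundary. Two edges cross exactly if they have the form $uy$ and $xz$ with $u<x<y<z$. Let $\lambda(v)$ and $\rho(v)$ be the numbers of neighbors of $v$ that are smaller and larger than $v$. For any two vertices $x<y$, put
\[
\alpha(x,y)=|\{u<x: uy\in E\}|,\qquad \beta(x,y)=|\{z>y: xz\in E\}| .
\]
Sorting the crossings by their two middle vertices gives
\begin{equation}\label{eq:cr}
\crs(\Gamma)=\sum_{x<y}\alpha(x,y)\,\beta(x,y).
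\end{equation}

A $2$-layer drawing has the same crossings as the outer drawing that lists the first layer from left to right and then the second from right to left. In this order, all edges have their smaller endpoint in the first layer and their larger endpoint in the second.

All our upper bounds on the density, and all our lower bounds on crossings, rest on the next two lemmas. For an integer $M\ge1$ define
\[
F_M(g)=\sum_{a=0}^{g-1}\min\{a,M\}.
\]
With $\hat g=\min\{g,M\}$ we have
\begin{equation}\label{eq:F}
F_M(g)=\binom{\hat g}2+M(g-\hat g)
\qquad\text{and}\qquad
F_M(g)\ge Mg-\binom{M+1}2 .
\end{equation}

\begin{lemma}\label{lem:test}
Consider an outer $k$-planar drawing in which at most $n_1$ vertices have a larger neighbor. Then $\sum_y F_M(\lambda(y))\le(k+M)\,n_1$ for every integer $M\ge1$.
\end{lemma}

\begin{proof}
Let $x$ be a vertex with a larger neighbor, and let $z$ be its largest neighbor. If $y$ is a neighbor of $x$ with $x<y<z$, then the $\alpha(x,y)$ edges $uy$ with $u<x$ all cross $xz$. Different vertices $y$ yield different edges. Allowing $M$ for the remaining neighbor $y=z$, we get
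\[
\sum_{y>x,\ xy\in E}\min\{\alpha(x,y),M\}\le k+M .
\]
Sum this over $x$. For fixed $y$, as $x$ runs through the smaller neighbors of $y$, the number $\alpha(x,y)$ takes each of the values $0,\dots,\lambda(y)-1$ once. Hence the left-hand sides add up to $\sum_yF_M(\lambda(y))$.
\end{proof}

The second lemma discards a few extreme edges at every vertex. This device is familiar from the theory of forbidden $0$--$1$ matrices \cite{FH}.

\begin{lemma}\label{lem:peel}
Let $E'$ be a set of $m'$ edges of an outer drawing. Suppose that at most $n_1$ vertices occur as smaller endpoints in $E'$ and at most $n_2$ as larger endpoints, where $n_1,n_2\ge1$. Then
\[
\sum_{xy\in E',\ x<y}\alpha(x,y)\beta(x,y)\ \ge\ \sum_{i,j\ge1}(m'-in_1-jn_2)_+\ \ge\ \frac{(m'-n_1-n_2)_+^3}{6n_1n_2}.
\]
\end{lemma}

\begin{proof}
The left-hand side equals $\sum_{i,j\ge1}|E_{ij}|$, where $E_{ij}$ consists of the edges of $E'$ with $\beta\ge i$ and $\alpha\ge j$. A vertex $x$ is the smaller endpoint of at most $i$ edges with $\beta<i$. A vertex $y$ is the larger endpoint of at most $j$ edges with $\alpha<j$. Thus $|E_{ij}|\ge(m'-in_1-jn_2)_+$.

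This expression is non-increasing in $i$ and $j$. Its sum is therefore at least its integral over $[1,\infty)^2$, which is the last term.
\end{proof}

\section{Layered $k$-planar graphs}\label{sec:layers}

Put $c_\ell=\cos\frac{\pi}{\ell+1}$. The largest eigenvalue of the path on $\ell$ vertices is $2c_\ell$, with eigenvector $(\sin\frac{i\pi}{\ell+1})_i$. Hence layers of sizes $n_1,\dots,n_\ell$ with sum $n$ satisfy
\begin{equation}\label{eq:eig}
\sum_{i=1}^{\ell-1}\sqrt{n_in_{i+1}}\le c_\ell\, n,
\end{equation}
with equality when $n_i$ is proportional to $\sin^2\frac{i\pi}{\ell+1}$.

\subsection{Edge density}

Consider a $2$-layer $k$-planar drawing with layers of sizes $n_1$ and $n_2$. By Lemma~\ref{lem:test} and \eqref{eq:F}, we have $Mm-\binom{M+1}2n_2\le(k+M)n_1$. In other words,
\begin{equation}\label{eq:two}
m\le\Big(\frac kM+1\Big)n_1+\frac{M+1}2\,n_2\qquad\text{for every integer }M\ge1 .
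\end{equation}

\begin{theorem}\label{thm:exact}
Let $k\ge0$ and $D=\frac12(3+\sqrt{8k+1})$. A $2$-layer $k$-planar graph has at most $\frac D2n$ edges, and a layered $k$-planar graph has at most $Dn$ edges. If $k$ is a triangular number, these bounds are attained up to $O_k(1)$ and $O_k(\sqrt n)$ edges, respectively.
\end{theorem}

\begin{proof}
Average \eqref{eq:two} with the inequality obtained by exchanging the layers. This gives
\[
m\le\Big(\frac kM+\frac{M+3}2\Big)\frac n2 .
\]
Since $k=\frac12(D-1)(D-2)$, the bracket equals $D+\frac1{2M}(D-1-M)(D-2-M)$. For $M=\lfloor D\rfloor-1\ge1$ this is at most $D$, which proves the first bound. The second follows by summing over pairs of consecutive layers, because each vertex belongs to at most two such pairs.

If $k$ is triangular, then $D$ is an integer and $k=\binom{D-1}2$. For $N\ge D$, the \emph{band} $B(D,N)$ has vertices $1,\dots,N$ on each of two layers. Vertex $i$ of the first layer is joined to vertex $j$ of the second if $0\le j-i\le D-1$. The band has $DN-\binom D2$ edges.

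Let $(i,j)$ be an edge with offset $o=j-i$. The edges crossing it have the form $(i+s,j-t)$ or $(i-s,j+t)$ with $s,t\ge1$. The first form requires $s+t\le o$, and the second requires $s+t\le D-1-o$. So the edge has at most
\[
\binom o2+\binom{D-1-o}2\le\binom{D-1}2=k
\]
crossings. Taking $N=\lfloor n/2\rfloor$ proves the claim for two layers.

For the layered case, take $N=\lfloor\sqrt n\rfloor$ layers of $N$ vertices each and join consecutive layers by bands. This gives $(N-1)(DN-\binom D2)=Dn-O_k(\sqrt n)$ edges. In both cases, isolated vertices make up the remainder.
\end{proof}

For example, the density of $2$-layer $6$-planar graphs, the first case beyond the tight bounds of \cite{ADFS}, is $\frac52$. Summing the crossing counts in the proof over all offsets and halving, we also obtain
\begin{equation}\label{eq:band}
\crs(B(D,N))\le\binom D3N .
\end{equation}

For a fixed number of layers, the best layer sizes are unequal. We therefore need unbalanced bands as well.

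\begin{lemma}\label{lem:band}
For all integers $k,n_1,n_2\ge1$ there is a $2$-layer $k$-planar drawing with layers of sizes $n_1$ and $n_2$ that has at least
\[
\sqrt{2kn_1n_2}-n_1-2k-\sqrt{2kn_2/n_1}
\]
edges and at most $\frac k3\sqrt{2kn_1n_2}+kn_1$ crossings.
\end{lemma}

\begin{proof}
Let $\delta=\sqrt{k/(2n_1n_2)}$. Place the vertices of layer $i$ at the multiples of $1/n_i$ in $(0,1]$. Join $p$ in the first layer to $q$ in the second if $|q-p|\le\delta$.

At least $(1-2\delta)n_1-1$ vertices $p$ lie in $(\delta,1-\delta]$, and each of them has at least $2\delta n_2-1$ neighbors. So there are at least $2\delta n_2((1-2\delta)n_1-1)-n_1$ edges, which is the stated number.

Let $pq$ be an edge and $o=q-p$. An edge from $p+s/n_1$ to $q-t/n_2$ with integers $s,t\ge1$ requires $s/n_1+t/n_2\le\delta+o$. The corresponding unit squares $[s-1,s]\times[t-1,t]$ lie in a triangle of area $\frac12n_1n_2(\delta+o)^2$, which bounds the number of such edges. The same holds in the other direction with $\delta-o$. Hence $pq$ has at most
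\[
n_1n_2(\delta^2+o^2)\le2\delta^2n_1n_2=k
\]
crossings.

For fixed $p$, compare the sum over its edges with an integral, separately for $o\ge0$ and $o<0$. This gives $\sum_q(\delta^2+o^2)\le\frac83\delta^3n_2+4\delta^2$. The number of crossings is thus at most
\[
\tfrac12n_1^2n_2\big(\tfrac83\delta^3n_2+4\delta^2\big)=\tfrac k3\sqrt{2kn_1n_2}+kn_1.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:density}
Let $k\ge1$ and $\ell\ge2$. An $\ell$-layer $k$-planar graph has at most $(c_\ell\sqrt{2k}+2)\,n$ edges. There are such graphs with at least $(c_\ell\sqrt{2k}-1)\,n-O_{k,\ell}(1)$ edges.
\end{theorem}

\begin{proof}
For two non-empty layers, \eqref{eq:two} with $M=\lceil\sqrt{2kn_1/n_2}\,\rceil$ gives
\[
m\le\sqrt{2kn_1n_2}+n_1+n_2 .
\]
Summing over consecutive layers and applying \eqref{eq:eig} proves the upper bound.

For the lower bound, let $n$ be large and put $n_i=\lfloor\frac{2n}{\ell+1}\sin^2\frac{i\pi}{\ell+1}\rfloor$. Then $\sum_in_i\le n$, the ratios $n_{i+1}/n_i$ are $O_\ell(1)$, and $\sum_i\sqrt{n_in_{i+1}}=c_\ell n-O_\ell(1)$. Join consecutive layers as in Lemma~\ref{lem:band} and add isolated vertices. Edges between different pairs of layers do not cross, so the drawing is $k$-planar, and it has the claimed number of edges.
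\end{proof}

\subsection{The Crossing Lemma}

\begin{theorem}\label{thm:crossing}
Every $\ell$-layer drawing $\Gamma$ with $m\ge2n$ satisfies
\[
\crs(\Gamma)\ge\frac1{6c_\ell^2}\cdot\frac{(m-2n)^3}{n^2}.
\]
For every $\ell\ge2$ the constant is best possible, even for arbitrarily large $m/n$.
\end{theorem}

\begin{proof}
Let $m_i$ be the number of edges between layers $i$ and $i+1$. Put $a_i=(m_i-n_i-n_{i+1})_+$ and $b_i=\sqrt{n_in_{i+1}}$, omitting the indices with $b_i=0$. By \eqref{eq:cr}, Lemma~\ref{lem:peel}, H\"older's inequality and \eqref{eq:eig},
\[
\crs(\Gamma)\ge\sum_i\frac{a_i^3}{6b_i^2}\ge\frac{(\sum_ia_i)^3}{6(\sum_ib_i)^2}\ge\frac{(m-2n)^3}{6c_\ell^2n^2}.
\]

By Lemma~\ref{lem:band}, the drawings in the proof of Theorem~\ref{thm:density} have at most $(\frac k3c_\ell\sqrt{2k}+k)\,n$ crossings. They have at least $(c_\ell\sqrt{2k}-1)n-O_{k,\ell}(1)$ edges. Letting first $n$ and then $k$ tend to infinity, we get $\limsup\crs(\Gamma)\,n^2/m^3\le1/(6c_\ell^2)$.
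\end{proof}

On two layers we can also determine the least number of crossings at every fixed density, up to an additive constant.

\begin{theorem}
For every integer $D\ge3$, every $2$-layer drawing satisfies
\[
\crs(\Gamma)\ge\binom{D-1}2m-\binom D3n .
\]
This is tight up to $O_D(1)$ for a family of drawings whose densities $m/n$ are dense in $[\frac{D-1}2,\frac D2]$.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:peel}, keep only the $\binom{D-1}2$ terms with $i+j\le D-1$. Over these terms, $i$ and $j$ each sum to $\binom D3$. Together with \eqref{eq:cr} this gives the inequality.

For $D'\in\{D-1,D\}$ we have $\binom{D-1}2D'-2\binom D3=\binom{D'}3$. By \eqref{eq:band}, the bands $B(D-1,N)$ and $B(D,N')$ therefore attain the bound up to $O_D(1)$. So does the drawing that places them side by side, and varying $N$ and $N'$ yields the stated densities.
\end{proof}

\section{Outer $k$-planar and polyhedral framed $k$-planar graphs}\label{sec:outer}

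In a $2$-layer drawing, every vertex sends all of its edges in one direction. In an outer drawing it can split them evenly between smaller and larger neighbors, which weakens Lemma~\ref{lem:test}. We show that an even split creates many crossings of another kind.

\begin{theorem}\label{thm:outer}
An outer $k$-planar graph has at most $(1.36\sqrt k+O(1))\,n$ edges.
\end{theorem}

\begin{proof}
Let $d=m/n$. We may assume $d\ge\max\{5,\sqrt k\}$. Put $M=\lceil2d\rceil$, and let $\hat\lambda=\min\{\lambda,M\}$ and $\hat\rho=\min\{\rho,M\}$ be the truncated degrees. Let $X$ be the total amount cut off, so that
\begin{equation}\label{eq:first}
\sum_v\big(\hat\lambda(v)+\hat\rho(v)\big)=2dn-X .
\end{equation}
Apply Lemma~\ref{lem:test} with $n_1=n$ to the vertex order and to its reverse. By \eqref{eq:F} and \eqref{eq:first},
\begin{equation}\label{eq:second}
\frac12\sum_v\big(\hat\lambda(v)^2+\hat\rho(v)^2\big)\le2(k+M)n+dn-MX .
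\end{equation}
We now split the sum \eqref{eq:cr} according to the difference $t=y-x$, at the threshold $T=\lfloor3d/5\rfloor$.

\medskip
\textbf{Near pairs.}
For $1\le t\le T$, let $N_t$ be the contribution of the pairs with $y-x=t$. Such a pair has $\beta(x,y)\ge\rho(x)-t$ and $\alpha(x,y)\ge\lambda(y)-t$. Hence
\[
N_t\ge\sum_{x=1}^n(\hat\rho(x)-t)_+\,(\hat\lambda(x+t)-t)_+ .
\]
Here $x+t$ is read modulo $n$. The terms with $x+t>n$ vanish, since then $\rho(x)<t$.

For all real $p,q$ and $c\ge0$ we have
\[
p_+q_+\ge c(p+q)-\tfrac12(c^2+p^2+q^2).
\]
Indeed, the right-hand side is negative if $p,q<0$. Otherwise it equals $pq-\frac12(p+q-c)^2$, which is at most $pq\le p_+q_+$.

Apply this with $p=\hat\rho(x)-t$, $q=\hat\lambda(x+t)-t$ and $c=2(d-t)$. The right-hand side becomes
\[
(2d-t)\big(\hat\rho(x)+\hat\lambda(x+t)\big)-\tfrac12\big(\hat\rho(x)^2+\hat\lambda(x+t)^2\big)-(2d^2-t^2).
\]
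Sum over $x$ and insert \eqref{eq:first} and \eqref{eq:second}. The coefficient of $X$ is $M-(2d-t)\ge0$, so this term can be dropped. As $2M+d\le5d+2$, we obtain
\begin{equation}\label{eq:near}
N_t\ge\big((d-t)^2+d^2-2k-5d-2\big)\,n .
\end{equation}

\medskip
\textbf{Far pairs.}
At least $(d-T)n$ edges $xy$ have $y-x>T$. By Lemma~\ref{lem:peel} with $n_1=n_2=n$, these pairs contribute at least $\frac16(d-T-2)_+^3\,n$ to \eqref{eq:cr}.

\medskip
\textbf{Combining the two.}
We have $\crs(\Gamma)\le kdn/2$. Summing \eqref{eq:near} over $t$, adding the far pairs and using $k\le d^2$ gives
\begin{align*}
\frac{kd}2&\ge\frac13\Big(1-\frac8{125}\Big)d^3+\frac35d\,(d^2-2k)+\frac16\cdot\frac8{125}d^3-O(d^2)\\
&=\frac{346}{375}d^3-\frac65kd-O(d^2).
\end{align*}
Thus $d^2\le\frac{1275}{692}k+O(d)$. Since $\sqrt{1275/692}<1.358$, the theorem follows.
\end{proof}

For the lower bound we add short edges to both sides of a band. For even $D$, the result is essentially a power of a path, drawn with its vertices alternating between two arcs. It has about $\frac14m^3/n^2$ crossings, the value that is optimal for interval graphs by \cite{Book}. Here we bound the crossings on each individual edge.

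\begin{theorem}\label{thm:ladder}
For every integer $s\ge1$ there are outer $k$-planar graphs with
\begin{itemize}
\item $2sn-O(s^2)$ edges, for $k=3s^2-3s$, and
\item $(2s+\frac12)n-O(s^2)$ edges, for $k=3s^2-2s$.
\end{itemize}
In particular, for every $k\ge1$ there are outer $k$-planar graphs with at least $(\frac2{\sqrt3}\sqrt k-1)\,n-O(k)$ edges.
\end{theorem}

\begin{proof}
Let $D\in\{2s,2s+1\}$. View the band $B(D,\lfloor n/2\rfloor)$ as an outer drawing, and join any two vertices of the same layer whose indices differ by at most $s$. The result has $(\frac D2+s)n-O(s^2)$ edges.

Each vertex lies strictly between the endpoints of at most $\binom s2$ new edges of its layer. So a band edge has at most $\binom{D-1}2+s(s-1)$ crossings.

A new edge with index difference $t\le s$ passes over $t-1$ vertices. Each of them has at most $D+2s-t$ edges that cross it. So the new edge has at most $(t-1)(D+2s-t)\le(s-1)(D+s)$ crossings.

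For $D=2s$ the two bounds are $(s-1)(3s-1)$ and $3s(s-1)$. For $D=2s+1$ they are $3s^2-2s$ and $3s^2-2s-1$. For the last claim, take $s=\lfloor\sqrt{k/3}+\frac12\rfloor$, so that $3s^2-3s\le k$.
\end{proof}

Gluing cliques along edges gives density at most $\sqrt k+\frac32$. Theorem~\ref{thm:ladder} exceeds this already for $k=8$, where it gives $4.5$, and by a constant factor for large $k$.

Following \cite{BFKP}, call a drawing \emph{polyhedral framed} if its uncrossed edges form a spanning triconnected plane graph, the \emph{skeleton}. We put no restriction on the face sizes.

\begin{theorem}\label{thm:poly}
For $k\ge1$, a polyhedral framed $k$-planar drawing has at most $(1.36\sqrt k+O(k^{1/4}))\,n$ edges. Hence, for all sufficiently large $k$, these drawings have linearly fewer edges than the densest $k$-planar graphs, and even than the densest bipartite ones.
\end{theorem}

\begin{proof}
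The faces of the skeleton are bounded by cycles, their sizes sum to at most $6n$, and any two of them share at most two vertices. Every edge of the drawing bounds a face or is a chord of one.

Let $j=\lceil k^{1/4}\rceil$. Faces of size at most $j$ account for at most $\sum_fj|f|/2\le3jn$ edges. Let $\mathcal L$ be the set of the other faces, so that $|\mathcal L|\le6n/j$.

Suppose that a vertex $v$ lies on $b(v)\ge2$ faces of $\mathcal L$. List them in their order around $v$, and connect consecutive ones by $b(v)-1$ arcs that pass close to $v$. Doing this for all $v$ gives a loopless planar multigraph on $\mathcal L$ in which every pair is joined at most twice. It has at most $6|\mathcal L|$ arcs, and therefore
\[
\sum_{f\in\mathcal L}|f|=\sum_vb(v)\le n+6|\mathcal L|\le(1+36/j)\,n .
\]

Two chords of a face whose endpoints alternate must cross. So the boundary and the chords of each face form an outer $k$-planar graph. Theorem~\ref{thm:outer} now gives
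\[
m\le3jn+(1.36\sqrt k+O(1))(1+36/j)\,n ,
\]
which is the claimed bound. On the other hand, Theorem~\ref{thm:bip} below provides bipartite $k$-planar graphs with at least $\sqrt{2k}\,n-O_k(\sqrt n)$ edges, and $\sqrt2>1.36$.
\end{proof}

The comparison with general $k$-planar graphs also follows from this face count together with \cite{Pf} and \cite{PT}. The comparison with the bipartite graphs of Theorem~\ref{thm:bip} needs Theorem~\ref{thm:outer}.

\section{Further applications: bipartite graphs in the plane}\label{sec:further}

The bound $\kappa'\le2\kappa$ comes from splitting the vertices of an optimal drawing at random into two classes \cite{CL}. Layered graphs are bipartite, and they give a better value than this method gives with the constructions of \cite{PT,LS}.

\begin{theorem}\label{thm:bip}
For every $k\ge0$ there are bipartite $k$-planar graphs with
\[
\Big\lfloor\frac{3+\sqrt{8k+1}}2\Big\rfloor\,n-O_k(\sqrt n)\ \ge\ \sqrt{2k}\,n-O_k(\sqrt n)
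\]
edges. Moreover, the bipartite midrange crossing constant satisfies $\kappa'\le\frac16$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:exact}, applied to the largest triangular number that is at most $k$.

For the second, take $D$ layers of $D^2$ vertices each, and join consecutive layers by the band $B(D,D^2)$. As $D\to\infty$, this bipartite graph has $n=D^3$ and $m=(1+o(1))D^4$, so $n\ll m\ll n^2$. By \eqref{eq:band}, its drawing has at most
\[
D\binom D3D^2\le\frac{D^6}6=\Big(\frac16+o(1)\Big)\frac{m^3}{n^2}
\]
crossings.
\end{proof}

Thus $0.148<\frac4{27}\le\kappa'\le\frac16<0.167$. Whether $\kappa'=2\kappa$ is left open in \cite{CL}. By Theorem~\ref{thm:bip}, equality would force $\kappa\le\frac1{12}$.

\section{Conclusions and Open Problems}

For layered drawings, the asymptotic density of $k$-planar graphs and the constant of the Crossing Lemma are now known, and neither required an analysis of individual values of $k$. We close with the questions that we could not answer.

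\begin{itemize}
\item Does every bipartite $k$-planar graph have at most $\frac12(3+\sqrt{8k+1})\,n$ edges? For $k=0,1,3$ the values $2n$, $3n$ and $4n$ match the tight bounds in the plane \cite{ABKPU,BP}. A positive answer would give $\kappa'=\frac16$, by repeatedly deleting a most crossed edge, and hence $\kappa\ge\frac1{12}$.
\item Is $2/\sqrt3$ the right constant for outer $k$-planar graphs? By the same deletion argument, this would show that the outer Crossing Lemma has constant exactly $\frac14$.
\item Determine the exact density of $2$-layer $k$-planar graphs when $k$ is not triangular. Theorem~\ref{thm:exact} leaves an uncertainty of less than $n/2$ edges.
\item Prove the separation in Theorem~\ref{thm:poly} for every $k\ge6$.
\end{itemize}

\end{document}
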